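# Sharp minimax risk for kernel mean embeddings and a phase transition in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolstikhin, Sriperumbudur and Muandet proved that $n^{-1/2}$ is the minimax rate for estimating a kernel mean embedding. They asked whether their dimension-free lower bound survives for densities with uniformly bounded Lipschitz constants. We answer this question and find the sharp constant for every radial kernel. For a fixed Gaussian kernel, $n$ times the minimax risk jumps from $0$ to $1$ at $\log n=Gd$, where $G$ is explicit, within a window of width $O(\sqrt d)$. Our sharp lower bounds hold with probability tending to one. For the classes in the original theorems we also give the exact minimax risk for every $n$ and $d$.

## 1. Setting and results

Let $k(x,y)=\psi(x-y)$ be a continuous, nonconstant, positive definite kernel on $\mathbb R^d$ with RKHS $H$. Write $\varphi_x=k(\cdot,x)$ and $\mu_P=\int\varphi_x\,dP(x)$. We observe an i.i.d. sample $X_1,\dots,X_n$ from $P$ and put $\mu_n=\frac1n\sum_i\varphi_{X_i}$. For a class $\mathcal P$ define
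$$R_n=\inf_{\hat\mu}\sup_{P\in\mathcal P}\mathbb E\|\hat\mu-\mu_P\|^2,\qquad \pi_n(\tau)=\inf_{\hat\mu}\sup_{P\in\mathcal P}P^n\{n\|\hat\mu-\mu_P\|^2\ge\tau\}.$$

These quantities depend only on the distances $\|\varphi_x-\varphi_y\|$. Indeed, two feature maps with the same distances have isometric closed affine hulls, and projecting an estimator onto the hull does not increase its loss. Hence we may use any feature map for $k$, and we may subtract a constant from $k$.

**Normalization.** We assume that the spectral measure $\Xi$ of $\psi$ has no atom at $0$, and that $\psi(0)=1$. A radial kernel then has the form
$$k=\int k_t\,d\nu(t),\qquad k_t(x,y)=e^{-t|x-y|^2},$$
where $\nu$ is a probability measure on $(0,\infty)$.

We use four classes of distributions:

- $\mathcal P_{\rm disc}$: the discrete distributions;
- $\mathcal P_\infty$: those with a $C^\infty$ density;
- $\mathcal L_L$: those with a $C^\infty$ density that is $L$-Lipschitz;
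- $\mathcal B_M$: those with a density bounded by $M$.

### Previous results

Tolstikhin, Sriperumbudur and Muandet [TSM, Theorems 1 and 6] proved $\pi_n(\tau)\ge1/4$ on $\mathcal P_{\rm disc}$ and, for large $n$, on $\mathcal P_\infty$. Here $k$ is characteristic and $\tau>0$ depends on $k$.

For radial kernels on $\mathcal P_\infty$, their Theorem 8 gives the dimension-free bound
$$\pi_n(\tau)\ge\frac15\quad\text{for}\quad \tau=\frac{\nu([t_0,t_1])\,t_0}{2500\,e\,t_1}\cdot\frac d{d+2}.$$
For a Gaussian kernel this $\tau$ is less than $1/6795$. The proof uses densities whose Lipschitz constants blow up with $d$. The remark following that theorem leaves open whether a nontrivial bound holds on $\mathcal L_L$ as $d\to\infty$.

Cribeiro-Ramallo, Kalinke and Szabó [CKS, Corollary 4] extended the rate to general spaces. They prove $\liminf_n\pi_n(\tau)>0$ for some $\tau>0$, over all distributions that have an embedding. Wolfer and Alquier [WA] gave variance-dependent upper bounds. Exact minimax estimators of a bounded finite-dimensional mean, with no restriction on densities, are classical [HL, Tr, Dy]. I know of no previous answer to the question about $\mathcal L_L$.

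### New results

Put $a_0=1/(2\pi e)$ and
$$N(t)=\tfrac12\big(\sqrt{1+8a_0t}-1\big),\qquad g(x)=(1+x)\log(1+x)-x\log x,\qquad G(t)=g(N(t)).$$
The function $G$ increases continuously from $0$ to $\infty$.

Say that a sequence of problems has **sharp constant $v$** if
$$nR_n\to v,\qquad \pi_n(\tau)\to1\ \text{ for all }\tau<v,\qquad \pi_n(\tau)\to0\ \text{ for all }\tau>v.$$

**Theorem 1 (radial kernels).** Fix $\nu$ and $L>0$. Let $d\to\infty$ and $(\log n)/d\to c\in[0,\infty]$. Assume $\nu\{t:G(t)=c\}=0$, which excludes at most countably many $c$. Then estimation over $\mathcal L_L$ has sharp constant
$$v=\nu\{t:G(t)<c\}.$$

For example, the kernel $(1+|x-y|^2)^{-1}$ has $v=1-\exp(-G^{-1}(c))$.

For Gaussian kernels we can narrow the transition and let the bandwidth vary. Consider sequences $t=t_d>0$ and $\varepsilon=\varepsilon_d\in(0,1]$ such that
$$\sup_dt_d<\infty,\qquad \varepsilon^2dt\to\infty,\qquad \varepsilon dt/\log d\to\infty.\tag{S}$$

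**Theorem 2 (Gaussian kernels).** Fix $L>0$, assume (S), and let $k=k_t$. Estimation over $\mathcal L_L$ has

- sharp constant $0$ if $\log n\le(1-\varepsilon)\,dG(t)$;
- sharp constant $1$ if $\log n\ge(1+\varepsilon)\,dG(t)$.

For fixed $t$, condition (S) says only that $\varepsilon\sqrt d\to\infty$. For the kernel $e^{-|x-y|^2/2}$ the threshold is $\log n\approx0.217\,d$.

The empirical mean has risk $(1-\|\mu_P\|^2)/n$, with supremum $1/n$ over $\mathcal L_L$. So below the threshold it is not minimax rate optimal. Section 4 gives an explicit estimator with risk $o(1/n)$ there.

**Theorem 3 (all translation-invariant kernels).**

(a) Let $\mathcal P$ be nonempty, convex and closed under translations, and put $\rho=\sup_{P\in\mathcal P}\|\mu_P\|^2$. For all $n$ and $d$,
$$\frac{\rho}{(1+\sqrt n)^2}\le R_n\le\min\Big\{\rho,\frac1{(1+\sqrt n)^2}\Big\},\qquad \pi_n(\rho/36)\ge\frac14 .$$
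In particular, $R_n=(1+\sqrt n)^{-2}$ on $\mathcal P_{\rm disc}$ and on $\mathcal P_\infty$.

(b) Suppose $\Xi$ has no atoms, as is the case when $\psi$ vanishes at infinity. Fix $d$ and let $n\to\infty$. On each of $\mathcal P_{\rm disc}$, $\mathcal P_\infty$ and $\mathcal L_L$, we have $nR_n\to1$, and $\pi_n(\tau)\to1$ for every $\tau<1$. The latter fails for every $\tau>1$.

**Corollary 4 (when a dimension-free bound exists).** Fix $L>0$, and let the radial kernel in dimension $d$ have mixing measure $\nu_d$. On $\mathcal L_L$ the following are equivalent:

1. $\inf_{n,d}nR_n>0$.
2. $\inf_{n,d}\pi_n(\tau)>0$ for some $\tau>0$.
3. $\inf_d\nu_d((0,A/d])>0$ for some $A<\infty$.

Thus, for every fixed radial kernel, the question of [TSM] has a negative answer if the bound must hold for all $n$. Theorem 1 says how large $n$ must be for a bound to hold, and gives the best constant.

[TSM] also treat the $L^2(\mathbb R^d)$ loss. For $\psi\in L^2$ this is the RKHS loss of the kernel $\psi*\psi$, so Theorem 3 applies with risks multiplied by $\|\psi\|_{L^2}^2$. After the same normalization, Theorem 2 applies with $t/2$ in place of $t$.

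The main new results are Theorems 1 and 2. Theorem 3(a) adapts the classical Dirichlet-prior argument of [HL, Tr, Dy] and the two-point argument of [TSM]. We do not determine the risk inside the transition window.

## 2. Preliminaries

For operators, $\|\cdot\|_q$ is the Schatten norm and $\|\cdot\|$ is the operator norm.

**Covariance operators.** For nonnegative $f\in L^1$ let
$$T_f=\int f(x)\,\varphi_x\otimes\varphi_x\,dx,$$
and define $T_P$ in the same way. Then $\|T_f-T_{f'}\|_1\le\|f-f'\|_1$.

We have $T_f=RR^*$, where $R:L^2\to H$ is given by $Ru=\int\sqrt{f(x)}\,u(x)\varphi_x\,dx$. Hence $T_f$ has the same nonzero eigenvalues as $A_f=R^*R$. This is the integral operator with kernel $\sqrt{f(x)}\,k(x,y)\sqrt{f(y)}$, and it is linear in $k$.

For a positive operator $T$, let $\Lambda_K(T)$ be the sum of its $K$ largest eigenvalues. It is the maximum of $\operatorname{tr}\Pi T$ over orthogonal projections $\Pi$ of rank at most $K$. So it is $1$-Lipschitz in trace norm, and $\Lambda_K(T)\le K^{1-1/q}\|T\|_q$.

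**A variance bound.** Let $Y_i$ be i.i.d. centered vectors in a Hilbert space, with $\|Y_i\|\le B$ and covariance operator $C$. Put $U=\frac1n\|\sum_iY_i\|^2$. The terms $\langle Y_i,Y_j\rangle$ with $i\le j$ are uncorrelated, so
$$\mathbb EU=\operatorname{tr}C,\qquad \operatorname{Var}U\le B^4/n+2\operatorname{tr}C^2.\tag{1}$$

**Lipschitz densities are bounded.** Suppose an $L$-Lipschitz density takes the value $m$ at $x_0$. It dominates $(m-L|x-x_0|)_+$, so $m^{d+1}\omega_d\le(d+1)L^d$, where $\omega_d\ge(2/\sqrt d)^d$ is the volume of the unit ball. Hence
$$\mathcal L_L\subset\mathcal B_M\quad\text{for}\quad M=\max(2,L\sqrt d).\tag{2}$$

**The functions $N,g,G$.** Each is increasing and concave and vanishes at $0$. So each satisfies $F(bx)\le bF(x)$ for $b\ge1$, and $F(bx)\ge bF(x)$ for $0\le b\le1$. For bounded $t$,
$$N(t)\asymp t,\qquad G(t)\asymp t\log(2+1/t).\tag{3}$$

## 3. A Gaussian extremal inequality

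In this section $k=k_t$, and $\gamma$ is the density of $\mathcal N(0,aI_d)$. Define $r\in(0,1)$ by $r/(1-r)^2=2at$. Equivalently, $r/(1-r)=N(ta/a_0)$. Fix $1<q\le2$ and set
$$p=\frac{(1+r)(1-r^q)}{(1-r)(1+r^q)}>1.$$

**Lemma 5.** The nonzero eigenvalues of $T_\gamma$ are $(1-r)^dr^{|\alpha|}$ for $\alpha\in\mathbb N_0^d$, where $|\alpha|=\sum_i\alpha_i$. Moreover, $\langle\varphi_x,T_\gamma^{q-1}\varphi_x\rangle=c\,\gamma(x)^{p-1}$ for a constant $c>0$.

*Proof.* Everything factors over coordinates, so take $d=1$. For the orthonormal Hermite functions $h_j$, Mehler's formula reads
$$\sum_jr^jh_j(u)h_j(v)=\frac1{\sqrt{\pi(1-r^2)}}\exp\Big(-\frac{1-r}{2(1+r)}(u^2+v^2)-\frac{r(u-v)^2}{1-r^2}\Big).$$
Put $\beta^2=\frac{1+r}{2a(1-r)}$, $v_j(x)=\sqrt\beta\,h_j(\beta x)$ and $\lambda_j=(1-r)r^j$. The formula becomes
$$\sqrt{\gamma(x)}\,k(x,y)\sqrt{\gamma(y)}=\sum_j\lambda_jv_j(x)v_j(y).$$
This gives the eigenvalues. The unit eigenvectors $u_j=\lambda_j^{-1/2}Rv_j$ of $T_\gamma$ satisfy $\sqrt{\gamma(x)}\langle\varphi_x,u_j\rangle=\sqrt{\lambda_j}\,v_j(x)$. Therefore
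$$\gamma(x)\langle\varphi_x,T_\gamma^{q-1}\varphi_x\rangle=\sum_j\lambda_j^qv_j(x)^2.$$
By Mehler's formula with $r^q$ in place of $r$, this is a constant multiple of $\gamma(x)^p$. ∎

Write $[f]=\|T_f\|_q$, for nonnegative $f$ in any dimension. This functional is homogeneous, monotone, and invariant under Euclidean isometries. It is also multiplicative on tensor products.

**Proposition 6.** Every nonnegative $f\in L^1\cap L^p$ satisfies $[f]\le\kappa\|f\|_p$, where $\kappa=[\gamma]/\|\gamma\|_p$.

The proof combines King's tensorization argument [Ki] with rotation invariance, in the tradition of [Li]. Choosing $p$ so that a prescribed Gaussian is extremal follows [DTG]. For related Schatten norm problems, Gao and Adesso [GA] also show that stationary Gaussian inputs are global maximizers.

*Proof.* **Step 1: a chain rule.** For nonnegative $F\in L^1(\mathbb R^{d_1}\times\mathbb R^{d_2})$ we claim
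$$[F]\le\big[\,x\mapsto[F(x,\cdot)]\,\big].\tag{4}$$

Take finitely many unit vectors $v_i$ and nonzero positive trace-class operators $B_i$, and put $w_i=\|B_i\|_q$. Define $S$ on the standard basis by $Se_i=\sqrt{w_i}\,v_i$, and let $B=\bigoplus_iB_i/w_i$.

The Lieb–Thirring inequality [LT] states that $\operatorname{tr}(VBV^*)^q\le\operatorname{tr}\big((V^*V)^qB^q\big)$ for $B\succeq0$ and $q\ge1$. With $V=S\otimes I$ it gives
$$\operatorname{tr}\Big(\sum_iv_iv_i^*\otimes B_i\Big)^q\le\sum_i\big((S^*S)^q\big)_{ii}=\operatorname{tr}\Big(\sum_iw_iv_iv_i^*\Big)^q.$$

Now partition a large ball in $\mathbb R^{d_1}$ into small cells $E_i$. Take $v_i=\varphi_{x_i}$ with $x_i\in E_i$, and $B_i=\int_{E_i}T_{F(x,\cdot)}\,dx$. Then $w_i\le\int_{E_i}[F(x,\cdot)]\,dx$, so we may replace $w_i$ by this integral on the right. As the ball grows and the cells shrink, the operators on both sides converge in trace norm, because $x\mapsto\varphi_x$ is uniformly continuous. This proves (4).

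**Step 2: a local inequality.** For nonnegative $f\in L^1\cap L^p$ we claim
$$[f]^q\le\kappa^q\|f\|_p^q+q\|f-\gamma\|_1^q.\tag{5}$$

Let $X=T_\gamma$ and $Y=T_f$. Hölder's and Young's inequalities give $q\operatorname{tr}Y^{q-1}X\le(q-1)\operatorname{tr}Y^q+\operatorname{tr}X^q$. Equivalently,
$$\operatorname{tr}Y^q\le\operatorname{tr}X^q+q\operatorname{tr}Y^{q-1}(Y-X).$$
The function $x^{q-1}$ is operator monotone and subadditive, so $\|Y^{q-1}-X^{q-1}\|\le\|Y-X\|^{q-1}$. Hence
$$\operatorname{tr}Y^q\le\operatorname{tr}X^q+q\operatorname{tr}X^{q-1}(Y-X)+q\|f-\gamma\|_1^q.$$

Put $u=\|f\|_p/\|\gamma\|_p$. Lemma 5 and Hölder's inequality give
$$\operatorname{tr}X^{q-1}Y=c\int\gamma^{p-1}f\le u\,c\|\gamma\|_p^p=u\operatorname{tr}X^q.$$
Since $1+q(u-1)\le u^q$, inequality (5) follows.

We use (5) in the following form. Suppose $w>0$ is smooth, $|\nabla\log w(0)|\le B_0$, and $\|\nabla^2\log w\|\le B_0/m$ everywhere. Then, for all large $m$,
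$$[\gamma w]\le(1+Cm^{-q})\,\kappa\|\gamma w\|_p.\tag{6}$$
Here $C$ and the lower bound on $m$ depend only on $B_0,a,t,d,q$.

To see this, write $\log w(x)=\log w(0)+\langle\beta,x\rangle+e(x)$, where $|\beta|\le B_0$ and $|e(x)|\le B_0|x|^2/m$. Up to a translation and a constant factor, $\gamma w$ equals $f(x)=\gamma(x)\exp\big(e(x+a\beta)\big)$. We have $\|f-\gamma\|_1+\|f-\gamma\|_p=O(1/m)$, so (5) gives (6).

**Step 3: spreading the perturbation over many coordinates.** By density in $L^1\cap L^p$, we may assume $f=\gamma w$, where $w$ is smooth, positive, and constant outside a compact set.

Let $Z\sim\mathcal N(0,(a/p)I_d)$. Its density is $\gamma^p/\|\gamma\|_p^p$. For $0\le j\le m$ define
$$w_j(y)=\big(\mathbb E\,w(y+\sqrt{1-j/m}\,Z)^p\big)^{1/p},$$
$$F_j(x_1,\dots,x_j)=\gamma(x_1)\cdots\gamma(x_j)\,w_j\Big(\frac{x_1+\dots+x_j}{\sqrt m}\Big).$$
In particular, $F_0$ is the number $w_0(0)=\|f\|_p/\|\gamma\|_p$.

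The first and second derivatives of $\log w_j$ are bounded uniformly in $j$ and $m$. Also,
$$\|\gamma(\cdot)\,w_j(y+\cdot/\sqrt m)\|_p=\|\gamma\|_p\,w_{j-1}(y).$$
Applying (6) in the last variable and then (4) gives
$$[F_j]\le(1+Cm^{-q})[\gamma][F_{j-1}],$$
where $[F_0]$ means $F_0$.

An orthogonal change of variables turns $F_m$ into $f\otimes\gamma^{\otimes(m-1)}$. Therefore
$$[f][\gamma]^{m-1}=[F_m]\le(1+Cm^{-q})^m[\gamma]^m\,\|f\|_p/\|\gamma\|_p.$$
Divide by $[\gamma]^{m-1}$ and let $m\to\infty$. Since $q>1$, the result follows. ∎

**Corollary 7.** Let $P\in\mathcal B_M$ and $b=M^{-2/d}$, and define $r$ by $r/(1-r)=N(bt)$. For the kernel $k_t$ and $1<q\le2$,
$$\operatorname{tr}T_P^q\le\Big(\frac{(1-r)^q}{1-r^q}\Big)^d.\tag{7}$$
The same bound holds for every radial kernel with $\nu$ supported in $[t,\infty)$. For an arbitrary radial kernel,
$$\|T_P\|_2\le\int(1+8a_0bu)^{-d/4}\,d\nu(u).\tag{8}$$

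*Proof.* Take $a=ba_0$, so that $\int\gamma\log\gamma=\log M$. For the density $f$ of $P$, Jensen's inequality gives
$$\|f\|_p^p\le M^{p-1}\le\|\gamma\|_p^p.$$
Hence $[f]\le[\gamma]$, which is (7).

The right side of (7) decreases in $r$, and hence in $t$. For $q=2$ it equals $(1+8a_0bt)^{-d/2}$. The statements about radial kernels now follow from the triangle inequality, because $A_f$ is linear in $k$. ∎

## 4. The upper bound

Let $\tilde\mu$ be the nearest point to $\mu_n$ in the closed convex set $\overline{\{\mu_Q:Q\in\mathcal B_M\}}\subset H$. This is a least-squares, or minimum-MMD, estimator. The next lemma bounds its risk by the leading eigenvalues of $T_P$, although the estimator does not know $T_P$.

**Lemma 8.** Suppose $0\le\psi(x)\le e^{-t|x|^2}$, and put $V_s=(2\pi/(st))^{d/2}$. For $P\in\mathcal B_M$, every integer $K\ge1$, and $s\ge2$,
$$n\,\mathbb E\|\tilde\mu-\mu_P\|^2\le\Lambda_K(T_P)+CsM^{1/s}\Big((KV_2)^{1/s}\sqrt{n/K}+(nV_s)^{1/s}\Big),$$
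where $C$ is an absolute constant.

*Proof.* Let $\xi\in H$ with $\|\xi\|\le1$, and let $u\in C_c(\mathbb R^d)$. The reproducing property and Young's convolution inequality give
$$\Big|\int\xi u\Big|^2\le\iint\psi(x-y)u(x)u(y)\,dx\,dy\le\|\psi\|_{L^{s/2}}\|u\|_{L^{s/(s-1)}}^2.$$
By duality,
$$\int|\xi|^s\le\int\psi^{s/2}\le V_s.\tag{9}$$

Let $\Pi$ be the projection onto $K$ leading eigenvectors of $T_P$. Put
$$Z=\mu_n-\mu_P,\qquad W=(I-\Pi)Z,\qquad\Delta=\tilde\mu-\mu_P.$$
For every $Q\in\mathcal B_M$ we have $|\langle W,\mu_Q\rangle|=|\int W\,dQ|\le M^{1/s}\|W\|_{L^s}$. This bound passes to the closure. The nearest-point property therefore gives
$$\|\Delta\|^2\le\langle Z,\Delta\rangle\le\|\Pi Z\|\,\|\Delta\|+2M^{1/s}\|W\|_{L^s}.$$
Hence
$$\|\Delta\|^2\le\|\Pi Z\|^2+4M^{1/s}\|W\|_{L^s}.\tag{10}$$
The first term satisfies $n\mathbb E\|\Pi Z\|^2\le\Lambda_K(T_P)$.

For the second term write $W=\frac1n\sum_i(\xi_i-\mathbb E\xi_i)$, where $\xi_i=(I-\Pi)\varphi_{X_i}$. Put $v(x)=\mathbb E\xi_1(x)^2$. Then $v(x)\le\|(I-\Pi)T_P\|\le1/K$, and $\int v\le V_2$ by (9).

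Rosenthal's inequality [JSZ] states that independent centered real variables satisfy
$$\mathbb E\Big|\sum_iY_i\Big|^s\le(Cs)^s\Big(\big(\textstyle\sum_i\mathbb EY_i^2\big)^{s/2}+\sum_i\mathbb E|Y_i|^s\Big).$$
Apply it for each $x$, integrate over $x$, and use (9):
$$\mathbb E\|W\|_{L^s}^s\le(Cs)^s\big(n^{-s/2}K^{1-s/2}V_2+2^sn^{1-s}V_s\big).$$
Take $s$-th roots and substitute in (10). ∎

**Proposition 9.** Assume (S), and let $M$ be as in (2). Suppose $\nu$ is supported in $[t,\infty)$ and $\log n\le(1-\varepsilon)dG(t)$. Then
$$\sup_{P\in\mathcal B_M}n\,\mathbb E\|\tilde\mu-\mu_P\|^2\to0.$$

*Proof.* Put $h=dG(t)$ and $\ell=\log(2+1/t)$, so that $h\asymp dt\ell$ by (3). Apply Lemma 8 with
$$K=\lceil e^{(1-\varepsilon/2)h}\rceil,\qquad s=d/\log d.$$

*The eigenvalue term.* Take $b$ and $r$ from Corollary 7. By (S), $b=1-O(\log d/d)=1-o(\varepsilon)$. Put
$$x=\frac r{1-r},\quad\lambda=\log\frac1r,\quad\delta=\frac\varepsilon{10},\quad\eta=\frac\delta{1+\lambda},\quad q=1+\eta.$$
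Then (7) reads $\operatorname{tr}T_P^q\le e^{-\eta dS}$, where
$$S=\log(1+x)+\eta^{-1}\log(1+y),\qquad y=x(1-r^\eta).$$
Since $\eta\lambda\le\delta$ and $x\lambda\le1$, we have $(1-\delta)\eta x\lambda\le y\le\delta$. Hence $\log(1+y)\ge(1-\delta)^2\eta x\lambda$. Also $g(x)=\log(1+x)+x\lambda$, and $g(x)=G(bt)\ge bG(t)$. So, for large $d$,
$$S\ge(1-\delta)^2bG(t)\ge(1-\varepsilon/4)G(t).$$
It follows that
$$\Lambda_K(T_P)\le K^{\eta/q}\|T_P\|_q\le2e^{-\eta\varepsilon h/8}.$$
This tends to $0$, because $\eta\asymp\varepsilon/\ell$ and so $\eta\varepsilon h\asymp\varepsilon^2dt$.

*The other two terms.* We have $M^{1/s}=O(1)$ and $\log(KV_2)\le C'd\ell$ for a constant $C'$. Therefore
$$s(KV_2)^{1/s}\sqrt{n/K}\le\exp\big(O(\ell\log d)-\varepsilon h/4\big)\to0$$
by (S). Finally,
$$s(nV_s)^{1/s}\le\exp\Big(\log d\,\Big[1+G(t)-\tfrac12\log\frac{dt}{2\pi\log d}\Big]\Big)\to0,$$
because $G(t)$ is bounded and $dt/\log d\to\infty$. ∎

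## 5. The lower bound

The next lemma uses the integration by parts behind the van Trees inequality [GL]; see [Yo] for another extension of that inequality. We insert a cutoff on the loss, which yields a sharp bound in probability.

**Lemma 10.** Consider a sequence of problems. Each consists of a probability measure $P_0$, a measurable map $\Phi$ into the unit ball of a separable Hilbert space, and integers $n,K\ge1$. Put $T=\mathbb E_{P_0}\Phi\otimes\Phi$, and suppose
$$K/n\to0,\qquad\|T\|\to0,\qquad\liminf\Lambda_K(T)>\tau>0.$$
Then, even when randomized estimators are allowed,
$$\inf_{\hat\mu}\sup_{P\le2P_0}P^n\{n\|\hat\mu-\mathbb E_P\Phi\|^2\ge\tau\}\to1.$$

*Proof.* Write $\mathbb E_0$ for $\mathbb E_{P_0}$, and let $\bar\Phi=\Phi-\mathbb E_0\Phi$. Let $(\lambda_j,u_j)$, $j\le K$, be leading eigenpairs of the covariance of $\bar\Phi$, and put $\Lambda=\sum_{j\le K}\lambda_j\le1$. Since $\|\mathbb E_0\Phi\|^2\le\|T\|$, we have $\lambda_1\to0$ and $\liminf\Lambda>\tau$. Decreasing $K$ if necessary, assume all these eigenvalues are positive.

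The functions $e_j=\langle\bar\Phi,u_j\rangle/\sqrt{\lambda_j}$ are bounded and orthonormal in $L^2(P_0)$. Write $e=(e_1,\dots,e_K)$. Define $D:\mathbb R^K\to\operatorname{span}(u_j)$ by $Dz=\sum_j\sqrt{\lambda_j}\,z_ju_j$. Then $De(x)$ is an orthogonal projection of $\bar\Phi(x)$. So $\|De(x)\|\le2$, and $\mathbb E_0\|De\|^2=\Lambda$.

**The submodel.** Put $\delta=(K/n)^{1/4}\to0$ and $\chi(y)=\delta\tanh(y/\delta)$. For $\theta\in\mathbb R^K$ let
$$f_\theta=1+\chi(\theta\cdot e)-\mathbb E_0\chi(\theta\cdot e)\in[1-2\delta,1+2\delta].$$
Put $P_\theta=f_\theta P_0$ and $m_\theta=\mathbb E_{P_\theta}\Phi$. We may assume $\delta\le1/4$, so that $P_\theta$ is a probability measure with $P_\theta\le2P_0$.

Draw $\theta\sim\mathcal N(0,(\delta n)^{-1}I_K)$, and then draw the sample from $P_\theta$. Below, $\mathbb E$ refers to this joint law, gradients are taken in $\theta$, and $\chi'$ stands for $\chi'(\theta\cdot e)\in[0,1]$.

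The derivative $J$ of $\theta\mapsto m_\theta$ is given by $Jz=\mathbb E_0[\chi'\,(z\cdot e)\,\bar\Phi]$. By Cauchy–Schwarz, $\|J\|\le\sqrt{\lambda_1}$. Also $\operatorname{tr}D^*J=\mathbb E_0[\chi'\|De\|^2]$. Since $1-\chi'(y)\le y^2/\delta^2$,
$$\mathbb E|\Lambda-\operatorname{tr}D^*J|\le4\,\mathbb E|\theta|^2/\delta^2=4\delta.\tag{11}$$

**The score.** The gradient of the log joint density is
$$\zeta=-\delta n\theta+\sum_i\frac{\nabla f_\theta(X_i)}{f_\theta(X_i)}.$$
Given $\theta$, the vectors $Y_i=D\nabla f_\theta(X_i)/f_\theta(X_i)$ are i.i.d., centered, and bounded by $8$. Since $\mathbb E_0(z\cdot\nabla f_\theta)^2\le|z|^2$, their covariance is at most $DD^*/(1-2\delta)$.

By (1), given $\theta$, the variable $\frac1n\|\sum_iY_i\|^2$ has mean at most $\Lambda/(1-2\delta)$ and variance at most $8^4/n+8\lambda_1\to0$. The prior term satisfies $\frac1n\mathbb E\|\delta nD\theta\|^2=\delta\Lambda\to0$. Consequently
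$$\mathbb E\big(\|D\zeta\|/\sqrt n-\sqrt\Lambda\big)_+\to0.\tag{12}$$

**The cutoff.** Fix $\tau'$ with $\tau<\tau'<\liminf\Lambda$. Fix a smooth $w:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\tau]$ and $0$ on $[\tau',\infty)$. For an estimator $\hat\mu$ put
$$\Delta=\hat\mu-m_\theta,\qquad\omega=w(n\|\Delta\|^2),\qquad F=\omega D^*\Delta.$$
For fixed data and fixed auxiliary randomness, $F$ is a bounded function of $\theta$ with bounded derivatives. Integration by parts in $\theta$ gives
$$\mathbb E[F\cdot\zeta]=-\mathbb E\operatorname{div}F.$$
The two integrands satisfy
$$-\operatorname{div}F=\omega\operatorname{tr}D^*J+2n\,w'(n\|\Delta\|^2)\langle J^*\Delta,D^*\Delta\rangle\ge\omega\operatorname{tr}D^*J-2\tau'\lambda_1\|w'\|_\infty$$
and
$$F\cdot\zeta=\omega\langle\Delta,D\zeta\rangle\le\omega\sqrt{\tau'}\,\|D\zeta\|/\sqrt n.$$
By (11) and (12),
$$(\Lambda-\sqrt{\tau'\Lambda})\,\mathbb E\omega\le o(1),$$
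uniformly over estimators. The factor in parentheses is eventually bounded below by a positive constant, so $\mathbb E\omega\to0$. Finally, $\mathbb E\omega$ bounds the Bayes probability of $\{n\|\Delta\|^2<\tau\}$. ∎

We transfer this lemma to Lipschitz densities by smoothing. Below, $Z\sim\mathcal N(0,I_d)$.

**Lemma 11.** Suppose the hypotheses of Lemma 10 hold with $\Phi(x)=\varphi_x$ and $P_0\in\mathcal B_{M_0}$. Suppose a sequence $\sigma>0$ satisfies $M_0/\sigma\to0$ and $\mathbb E\psi(\sigma Z)\to1$. Then $\pi_n(\tau)\to1$ on $\mathcal L_L$.

*Proof.* Replace $\varphi_x$ by $\Phi(x)=\mathbb E\varphi_{x+\sigma Z}$. We have
$$\sup_x\|\Phi(x)-\varphi_x\|^2\le2-2\mathbb E\psi(\sigma Z)\to0.$$
So $T$ changes by $o(1)$ in trace norm, and Lemma 10 still applies.

For $P\le2P_0$, the law $P'=P*\mathcal N(0,\sigma^2I_d)$ has a $C^\infty$ density with Lipschitz constant at most $2M_0/\sigma$. Thus $P'\in\mathcal L_L$ eventually. Moreover $\mu_{P'}=\mathbb E_P\Phi$. Adding independent Gaussian noise turns a sample from $P$ into a sample from $P'$. Hence every estimator of $\mu_{P'}$ gives a randomized estimator of $\mathbb E_P\Phi$ with the same loss distribution. ∎

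**Proposition 12.** Assume (S) and $\log n\ge(1+\varepsilon)dG(t)$. Let $\nu$ be either a fixed measure or the point mass at $t$. Then $\pi_n(\tau)\to1$ on $\mathcal L_L$ for every $\tau<\liminf\nu([te^{-d},t])$.

*Proof.* We may assume $\tau>0$. Put $h=dG(t)$, $\delta=\varepsilon/4$, $b=1+\delta$ and $N_*=N(bt)$. Let $\gamma$ be the density of $\mathcal N(0,ba_0I_d)$. Let $A^u$ be the operator $A_\gamma$ for the kernel $k_u$, so that $A_\gamma=\int A^u\,d\nu(u)$.

**The spectrum for one bandwidth.** By Lemma 5, the eigenvalues of $A^u$ are the point probabilities of a vector $\alpha$ of $d$ independent geometric variables. Each has mean $N(bu)$ and variance $N(bu)(1+N(bu))$. For $u\le t$, Chebyshev's inequality shows that the eigenvalues with $|\alpha|>bdN_*$ sum to at most
$$\beta_d=\frac{1+N_*}{\delta^2dN_*}.$$
This tends to $0$ by (S) and (3).

The number of indices with $|\alpha|\le dx$ is at most $e^{dg(x)}$. Indeed, each of them has probability at least $e^{-dg(x)}$ under the product geometric law with mean $x$. Hence the number of indices with $|\alpha|\le bdN_*$ is at most $e^{dg(bN_*)}\le e^{b^2h}$.

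**The spectrum of the mixture.** Let $t_j=te^{-j/d}$ for $0\le j<d^2$. Let $\Pi$ project onto the span of the eigenvectors with $|\alpha|\le bdN_*$ of all the operators $A^{t_j}$. Its rank is at most $K=\lceil d^2e^{b^2h}\rceil$, and by (S),
$$K/n\le2d^2e^{-\varepsilon h/4}\to0.$$

The Fourier transform of $e^{-u|x|^2}$ is $(\pi/u)^{d/2}e^{-|z|^2/(4u)}$. Comparing these transforms shows that $A^u\preceq\sqrt e\,A^{t_j}$ whenever $t_je^{-1/d}\le u\le t_j$. Therefore $\operatorname{tr}(I-\Pi)A^u\le\sqrt e\,\beta_d$ for all $u\in[te^{-d},t]$, and
$$\Lambda_K(T_\gamma)\ge(1-\sqrt e\,\beta_d)\,\nu([te^{-d},t]).$$
Moreover,
$$\|T_\gamma\|\le\|T_\gamma\|_2\le\int(1+8a_0u)^{-d/4}\,d\nu(u)\to0.$$

**Truncation and smoothing.** Let $P_0$ be $\gamma$ conditioned on the event $|x|^2\ge(1-\delta/2)ba_0d$. The discarded mass is at most $8/(\delta^2d)\to0$, so $\|T_{P_0}-T_\gamma\|_1\to0$. On this event,
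$$\gamma(x)\le(e^{\delta/2}/b)^{d/2}\le e^{-\delta d/8}.$$
Hence, for large $d$, we have $P_0\in\mathcal B_{M_0}$ with $M_0=2e^{-\delta d/8}$.

Take $\sigma=1/d$. Then $M_0/\sigma\to0$ by (S), and
$$1-\mathbb E\psi(\sigma Z)\le\int\min(1,u/d)\,d\nu(u)\to0.$$
Lemma 11 completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

We use two facts. First, Markov's inequality gives $nR_n\ge\tau\pi_n(\tau)$.

Second, in the setting of either theorem, (2) and (8) give $\sup_{P\in\mathcal L_L}\|T_P\|_2\to0$. So, by (1), whenever $n\to\infty$,
$$\sup_{P\in\mathcal L_L}\operatorname{Var}\big(n\|\mu_n-\mu_P\|^2\big)\to0.\tag{13}$$

*Proof of Theorem 2.* Below the threshold, apply Proposition 9, the inclusion (2), and Markov's inequality.

Above the threshold, Proposition 12 gives $\pi_n(\tau)\to1$ for $\tau<1$, and hence $\liminf nR_n\ge1$. The empirical mean satisfies $n\mathbb E\|\mu_n-\mu_P\|^2\le1$, so $nR_n\le1$. Chebyshev's inequality and (13) give $\pi_n(\tau)\to0$ for $\tau>1$. ∎

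*Proof of Theorem 1.* For the lower bound, let $0<\tau<v$. Choose a fixed $t$ with $G(t)<c$ and $\nu((0,t])>\tau$. Proposition 12, with a small fixed $\varepsilon$, gives $\pi_n(\tau)\to1$. Hence also $\liminf nR_n\ge v$.

For the upper bound when $c=\infty$, we have $v=1$, and the empirical mean suffices as in the previous proof.

Now suppose $c<\infty$, and let $v'>v$. Since $\nu\{G=c\}=0$, there is a fixed $t$ with $G(t)>c$ and $\nu((0,t))<v'$. Split $k=k'+k''$ according to $(0,t)$ and $[t,\infty)$. Use the direct sum of the two feature maps, so that the squared loss is the sum of two squared losses.

- Estimate the first component by its empirical mean. The expectation of $n$ times its squared loss is at most $\nu((0,t))<v'$.
- If $k''\neq0$, estimate the second component by $\tilde\mu$. By Proposition 9, applied to the normalized kernel, the expectation of $n$ times its squared loss tends to $0$ uniformly in $P$.

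Hence $\limsup nR_n\le v'$, and therefore $nR_n\to v$.

If $c>0$, then $n\to\infty$ and (13) applies to $k'$. Chebyshev's inequality for the first component and Markov's inequality for the second give $\pi_n(\tau)\to0$ for all $\tau>v'$, and hence for all $\tau>v$. If $c=0$, then $v=0$ and Markov's inequality alone suffices. ∎

## 7. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3(a).* The estimator $0$ has risk at most $\rho$. The estimator $\frac{\sqrt n}{1+\sqrt n}\mu_n$ has risk
$$\frac{1-\|\mu_P\|^2}{(1+\sqrt n)^2}+\frac{\|\mu_P\|^2}{(1+\sqrt n)^2}=\frac1{(1+\sqrt n)^2}.$$

For the lower bound, fix $Q\in\mathcal P$ and put $\rho_Q=\|\mu_Q\|^2$. Let $Q_1,\dots,Q_m$ be translates of $Q$, with embeddings $v_1,\dots,v_m$ and average $\bar v$. Each has $\|v_j\|^2=\rho_Q$. If the shifts are independent $\mathcal N(0,\sigma^2I_d)$ vectors, then
$$\mathbb E\|\bar v\|^2\le\frac1m+\int e^{-\sigma^2|z|^2}\,d\Xi(z).$$
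Since $\Xi(\{0\})=0$, we can fix $m$ and the shifts so that $\|\bar v\|$ is arbitrarily small.

Let $P=\sum_jw_jQ_j$, where $w$ has the Dirichlet distribution with all parameters equal to $\sqrt n/m$. Reveal the mixture label of each observation; this cannot increase the Bayes risk. Let $\hat v$ be the average of the $v_j$ over the $n$ observed labels. The posterior mean of $\mu_P$ is
$$\frac{n\hat v+\sqrt n\,\bar v}{n+\sqrt n}.$$
Its risk given $w$ is
$$\frac{\rho_Q-\|\mu_P\|^2+\|\mu_P-\bar v\|^2}{(1+\sqrt n)^2}.$$
Since $\mathbb E\mu_P=\bar v$, the Bayes risk is $(\rho_Q-\|\bar v\|^2)/(1+\sqrt n)^2$. This proves the lower bound on $R_n$. Point masses and narrow Gaussians show that $\rho=1$ on $\mathcal P_{\rm disc}$ and $\mathcal P_\infty$ respectively.

For the bound on $\pi_n$ we may assume $\rho>0$. The average of $\|v_i-v_j\|^2$ over all $(i,j)$ is $2(\rho_Q-\|\bar v\|^2)$. So we can find two translates with $\|v_1-v_2\|^2\ge\rho$. Consider their mixtures with first weight $\frac12+\frac1{3\sqrt n}$ and with first weight $\frac12$.

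The embeddings of these mixtures are at least $\sqrt\rho/(3\sqrt n)$ apart. The Kullback–Leibler divergence between the two sample laws is at most that between the label sequences, which is at most $4/9$. The two-point method and Pinsker's inequality give
$$\pi_n(\rho/36)\ge\tfrac12\big(1-\sqrt{2/9}\big)>\tfrac14.\qquad∎$$

*Proof of Theorem 3(b).* Let $P_0=\mathcal N(0,s^2I_d)$. As $s\to\infty$,
$$\operatorname{tr}T_{P_0}^2=\iint e^{-s^2|z-z'|^2}\,d\Xi(z)\,d\Xi(z')\to0,$$
because $\Xi$ has no atoms. Choose $K(s)$ with $\Lambda_{K(s)}(T_{P_0})\ge1-1/s$. Let $s=s_n\to\infty$ so slowly that $K(s_n)/n\to0$.

For $\mathcal L_L$, and hence for $\mathcal P_\infty$, apply Lemma 11 with $M_0=(2\pi s^2)^{-d/2}$ and $\sigma=s^{-1/2}$.

For $\mathcal P_{\rm disc}$, round $P_0$ to the lattice $s^{-1}\mathbb Z^d$. This changes $T_{P_0}$ by $o(1)$ in trace norm, and every $P\le2P_0$ is then discrete. So Lemma 10 applies.

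In each case $\pi_n(\tau)\to1$ for $\tau<1$. The remaining claims follow from $\tau\pi_n(\tau)\le nR_n\le1$. ∎

*Proof of Corollary 4.* Let $\rho_d=\sup_{P\in\mathcal L_L}\|\mu_P\|^2$. If $\inf_d\rho_d>0$, Theorem 3(a) gives statements 1 and 2. If $\inf_d\rho_d=0$, the estimator $0$ with $n=1$ refutes both. It remains to show that $\inf_d\rho_d>0$ is equivalent to statement 3.

With $\beta=\max(1,1/L)$, the law $\mathcal N(0,\beta I_d)$ lies in $\mathcal L_L$ for every $d$. Hence
$$\rho_d\ge\int(1+4\beta u)^{-d/2}\,d\nu_d(u)\ge e^{-2\beta A}\,\nu_d((0,A/d]).$$

For the converse, let $M$ be as in (2) and put $a_1=\inf_da_0M^{-2/d}>0$. The integral $\iint k_u\,dP\,dP$ equals $\operatorname{tr}T_P^2$ for the kernel $k_{u/2}$. So (7) with $q=2$ and Bernoulli's inequality give
$$\rho_d\le\int(1+4a_1u)^{-d/2}\,d\nu_d(u)\le\nu_d((0,A/d])+(1+4a_1A)^{-1/2}.$$
If $\inf_d\rho_d>0$, a large enough $A$ gives statement 3. ∎
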